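\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\simp}{simp}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\we}{we}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Lim}{\mathcal Lim}
\newcommand{\css}{\mathcal{CSS}}

\begin{document}

\title[Homotopy limits via frames]{Homotopy limits of model categories via frames}
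\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 18N40; Secondary: 18N60, 55U35, 55U10}

\keywords{model categories, complete Segal spaces, homotopy limits, frames}

\begin{abstract}
We give a short proof of Bergner's theorem that the homotopy limit of a diagram of model categories and left Quillen functors agrees with the homotopy limit of the associated complete Segal spaces. The indexing category is arbitrary, and the model categories need not be simplicial or cofibrantly generated. The proof replaces the nerve of the weak equivalences by a Kan complex of frames and applies Quillen's Theorem A once.
\end{abstract}

\maketitle

\section{Introduction}

A model category presents a homotopy theory by means of strictly commutative diagrams. When several model categories are related by left Quillen functors, one can try to glue them in the same strict way: choose an object in each, and connect these objects by weak equivalences which satisfy a cocycle condition. Bergner calls the resulting category the homotopy limit of the diagram \cite{holim}; see \cite{revisited} for a survey of its applications.

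One could instead pass first to complete Segal spaces, where homotopy limits are already defined. There, the cocycle condition is only required to hold up to coherent homotopy. The main theorem of \cite{holim}, which extends the case of pullbacks \cite{fiberprod}, states that the two procedures give the same homotopy theory. Thus it is a strictification theorem for coherent gluing data.

There are several approaches to this result. The argument in \cite{holim} describes both sides by classifying spaces of monoids of self-equivalences, and exchanges the functor $B$ with a homotopy limit. Such an exchange is not valid for general diagrams of monoids: for a nontrivial discrete group $G$, the space $\Map(BG,BG)$ is disconnected, while $B\Map(BG,G)$ is connected. Balzin \cite{balzin}, completing an approach of Hirschowitz and Simpson \cite{hs}, treats arbitrary model categories. He constructs Reedy model structures on categories of sections, compares Reedy induction there with Reedy induction in quasi-categories, and then passes to the category of simplices of the indexing category. Harpaz \cite{harpaz} gives a shorter proof for simplicial combinatorial model categories, using projective model structures on sections and marked simplicial sets. Both of these authors also treat lax limits, which we do not. For cofibrantly generated model categories, the statement about spaces of objects appears in work of To\"en and Vezzosi \cite[Appendix B]{tv}. For constant diagrams, see \cite{dkclass}, \cite{bc}, and \cite[\S 7.9]{cisinski}.

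In this paper, we prove the theorem for arbitrary model categories using only classical simplicial homotopy theory. We need no model structure on the category of sections, no mapping spaces in a model category, no quasi-categories, and no induction on the shape of the diagram. Let $NW_\alpha$ be the nerve of the category of weak equivalences between cofibrant objects in the model category $\M_\alpha$. The strict gluing data form the simplicial set obtained by applying the Bousfield--Kan formula to the diagram $NW$, even though its terms are not Kan complexes. So we must show that fibrant replacement does not change the value of this formula. We construct maps of diagrams
\[ NW \xleftarrow{\ q\ } T \xrightarrow{\ p\ } K, \]
where $K$ consists of Kan complexes, and show that the formula takes both maps to weak equivalences. For $q$, the reason is the factorization axiom. For $p$, it is the universal property of a colimit, combined with Quillen's Theorem A.

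The ingredients have a history. Frames are a form of the cosimplicial resolutions of Dwyer and Kan \cite{dkfncxes}, and the two lemmas about them in Section \ref{frames} are variants of standard ones \cite[Ch.\ 5]{hovey}, \cite{cs}, \cite[Lemma 1.19]{szumilo}; we include their proofs. The idea of assembling frames into a fibrant simplicial set is due to Szumi{\l}o \cite{szumilo}. Our $K$ is a variant of the maximal Kan complex in his quasi-category of frames, which Kapulkin and Szumi{\l}o compare with Rezk's construction \cite{ks}. Cofinality arguments with categories of simplices are used to study function complexes in \cite{dkfncxes} and \cite{dugger}. The question of when the Bousfield--Kan formula is correct for nerves of categories is studied by Dotto \cite{dotto}, under finiteness and quasi-fibrancy hypotheses. Our contribution is the argument of Section \ref{main}, which obtains the theorem from the two lemmas alone. In Section \ref{ex}, we show by example that the model categories must be allowed infinite colimits.

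\section{Model categories and simplicial homotopy theory}

In this section we fix conventions and state the standard results that we use.

Model categories are assumed to have small limits and colimits, as in \cite{hirsch} and \cite{hovey}, but their factorizations need not be functorial. Nerves of large categories, denoted like all nerves by $N$, are simplicial sets in a larger universe; colimits in a model category are only taken over small categories. A simplicial set is \emph{contractible} if it is weakly equivalent to a point, and a functor is a \emph{weak equivalence} if its nerve is one.

For a model category $\M$, let $\M^c$ be the full subcategory of cofibrant objects, and let $W(\M)=\we(\M^c)$ be its subcategory of weak equivalences. A left Quillen functor preserves cofibrant objects and weak equivalences between them, so $W$ is functorial. The category $\M^{[n]}$ of strings of $n$ morphisms has a model structure with levelwise cofibrations and weak equivalences, namely the Reedy structure in which $[n]$ is regarded as an inverse category. It is also functorial for left Quillen functors.

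Following Rezk \cite{rezk} and Bergner \cite[\S 2]{holim}, let $L_C\M$ be a functorial Reedy fibrant replacement of the simplicial space
\[ [n] \mapsto N\we\big((\M^c)^{[n]}\big) = NW(\M^{[n]}). \]
It is a complete Segal space \cite[8.3]{rezk}, \cite{css}, that is, a fibrant object in Rezk's model category $\css$. We need to know little about $\css$. Levelwise weak equivalences are weak equivalences there, and fibrant objects are Reedy fibrant, hence levelwise Kan complexes.

Now fix a small category $\D$. For an object $\alpha$ of $\D$, let $A_\alpha=N(\D/\alpha)$. A morphism $\theta\colon\alpha\to\beta$ induces $\theta_*\colon A_\alpha\to A_\beta$ by composition. For any $\D$-diagram $Y$ of simplicial sets, let
\[ H(Y)=\Map_\D(A,Y) \]
be the simplicial set whose $n$-simplices are the natural maps $A\times\Delta[n]\to Y$. If each $Y_\alpha$ is a Kan complex, then $H(Y)$ is the homotopy limit of $Y$ \cite[Ch.\ XI]{bk}. The homotopy limit of a diagram of complete Segal spaces is obtained by applying $H$ at each level, and is again a complete Segal space.

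For a simplicial set $B$, let $\simp(B)$ be its category of simplices. The objects are the maps $\sigma\colon\Delta[k]\to B$, and the morphisms are the maps of standard simplices over $B$. We use the following facts.

\begin{enumerate}
\item[(a)] The functor $H$ takes objectwise acyclic fibrations to acyclic fibrations, and objectwise weak equivalences between diagrams of Kan complexes to weak equivalences. Indeed, $A$ is cofibrant in the projective simplicial model structure on diagrams \cite[\S\S 11.7, 14.8]{hirsch}.

\item[(b)] The last vertex map $N\simp(B)\to B$ is a natural weak equivalence \cite[\S 18.9]{hirsch}. If $B=N\mathcal C$, it is the nerve of the functor $\ell\colon\simp(N\mathcal C)\to\mathcal C$ which sends $c_0\to\cdots\to c_k$ to $c_k$.

\item[(c)] A natural transformation induces a homotopy on nerves. A functor $c$ is a weak equivalence if all the comma categories $c/x$ have contractible nerves (Theorem A of \cite[\S 1]{quillenk}).

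\item[(d)] Diagrams on $\simp(B)$ can be built by Reedy induction \cite[\S\S 5.1, 5.2]{hovey}. For $\Phi\colon\simp(B)\to\M$, let $\Lat_\sigma\Phi$ be the colimit of $\Phi$ over the nonidentity injections $\tau\to\sigma$, and $\Mat_\sigma\Phi$ its limit over the nonidentity surjections $\sigma\to\tau$. Given $y\colon\simp(B)\to\M$, suppose that $\Phi$ and a natural transformation $\varepsilon\colon\Phi\to y$ are defined in dimensions less than $k$. Extending them to dimension $k$ amounts to choosing, for each $k$-simplex $\sigma$, a factorization
\begin{equation}\label{reedy}
\Lat_\sigma\Phi\longrightarrow\Phi(\sigma)\longrightarrow \Mat_\sigma\Phi\times_{\Mat_\sigma y}y(\sigma)
\end{equation}
of the canonical map. If the second map of \eqref{reedy} is an acyclic fibration at $\tau$ for every nonidentity surjection $\sigma\to\tau$, then $\Mat_\sigma\Phi\to\Mat_\sigma y$ is an acyclic fibration.
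\end{enumerate}

\section{Homotopy limits of model categories and the comparison map}

Let $X$ be a $\D$-diagram of model categories. It consists of model categories $\M_\alpha$ and left Quillen functors $F^\theta\colon\M_\alpha\to\M_\beta$ for $\theta\colon\alpha\to\beta$, with $F^{\id}=\id$ and $F^{\theta\delta}=F^\theta F^\delta$.

\begin{definition} \cite[3.1]{holim}
An object $x$ of the \emph{homotopy limit} $\Lim_\D X$ is a family of objects $x_\alpha$ of $\M_\alpha$ and weak equivalences $u^\theta\colon F^\theta x_\alpha\to x_\beta$ such that
\begin{equation}\label{cocycle}
u^{\id}=\id \qquad\text{and}\qquad u^{\theta\delta}=u^\theta\circ F^\theta(u^\delta).
\end{equation}
A morphism is a family of maps $x_\alpha\to x'_\alpha$ commuting with the maps $u^\theta$.
\end{definition}

As in \cite{holim}, weak equivalences and cofibrant objects are defined componentwise, and $L_C\Lim_\D X$ is formed from the cofibrant objects. Let $\Gamma=\Gamma(X)$ be the category of cofibrant objects and weak equivalences of $\Lim_\D X$. If $X^{[n]}$ denotes the diagram $\alpha\mapsto\M_\alpha^{[n]}$, then $L_C\Lim_\D X$ is a Reedy fibrant replacement of
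\[ [n]\mapsto N\Gamma(X^{[n]}). \]

Write $W_\alpha=W(\M_\alpha)$, and $NW$ for the diagram $\alpha\mapsto NW_\alpha$. The following formal observation is well known; compare \cite{dotto}.

\begin{prop}\label{strict}
There is a natural isomorphism $N\Gamma\cong H(NW)$.
\end{prop}

\begin{proof}
An object $x$ of $\Gamma$ determines functors $g_\alpha\colon\D/\alpha\to W_\alpha$, which send an object $\delta\colon\gamma\to\alpha$ to $F^\delta x_\gamma$ and a morphism $\eta\colon\delta\eta\to\delta$ to $F^\delta(u^\eta)$. They satisfy $F^\theta g_\alpha=g_\beta\theta_*$. Conversely, we have $\delta=\delta_*(\id_\gamma)$ and $(\delta\eta\to\delta)=\delta_*(\eta\to\id_\gamma)$. So any such natural family of functors arises from a unique $x$, given by $x_\alpha=g_\alpha(\id_\alpha)$ and $u^\theta=g_\beta(\theta\to\id_\beta)$. In the same way, strings $x^0\to\cdots\to x^n$ in $\Gamma$ correspond to natural families of functors $\D/\alpha\times[n]\to W_\alpha$. As the nerve is fully faithful and preserves products, these families are the $n$-simplices of $H(NW)$.
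\end{proof}

Applying the proposition to each $X^{[n]}$, and composing with the fibrant replacement maps, we get a map of simplicial spaces given at level $n$ by
\begin{equation}\label{level}
N\Gamma(X^{[n]})\cong H\big(\alpha\mapsto NW(\M_\alpha^{[n]})\big)\longrightarrow H\big(\alpha\mapsto (L_C\M_\alpha)_n\big).
\end{equation}
Its target is Reedy fibrant, so it extends, uniquely up to homotopy, to the \emph{comparison map}
\[ L_C\Lim_\D X\longrightarrow\holim_\D L_C\M_\alpha. \]
This is the map induced by the evaluation functors $x\mapsto x_\alpha$, as in \cite[\S 5]{holim}. These functors commute with the $F^\theta$ only up to the weak equivalences $u^\theta$, and \eqref{level} records the resulting homotopies. On families whose $u^\theta$ are identities, it is the usual map from the limit to the homotopy limit.

\section{Kan complexes arising from frames}\label{frames}

In this section we work with a single model category $\M$, and write $W=W(\M)$.

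Let $B$ be a small simplicial set and $\Phi\colon\simp(B)\to\M$ a functor. For $B'\to B$, let $\Phi(B')$ be the colimit of $\Phi$ over $\simp(B')$. This is the colimit-preserving extension of $\Phi$ to simplicial sets over $B$. For a simplex $\sigma\colon\Delta[k]\to B$, it takes the inclusion $\partial\Delta[k]\to\Delta[k]$ to the map $\Lat_\sigma\Phi\to\Phi(\sigma)$. We say that $\Phi$ is \emph{Reedy cofibrant} if all of these maps are cofibrations. In that case $\Phi$ takes every monomorphism over $B$ to a cofibration, and in particular every $\Phi(B')$ is cofibrant.

\begin{definition}
A \emph{frame} on $B$ is a Reedy cofibrant functor $\Phi\colon\simp(B)\to\M$ which takes all morphisms to weak equivalences. A \emph{resolution} of a map $f\colon B\to NW$ is a frame $\Phi$ on $B$ together with a natural weak equivalence $\varepsilon\colon\Phi\to\ell\circ\simp(f)$.
\end{definition}

Both notions are checked one simplex at a time, and both can be pulled back along any map of simplicial sets. We can therefore define simplicial sets $K=K(\M)$ and $T=T(\M)$ by
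\begin{align*}
K_n&=\{\text{frames $\Phi$ on $\Delta[n]$}\},\\
T_n&=\{(f,\Phi,\varepsilon)\mid f\colon\Delta[n]\to NW,\ (\Phi,\varepsilon)\text{ a resolution of }f\}.
\end{align*}
A functor or natural transformation on $\simp(B)$ is the same as a compatible family of such on the categories $\simp(\Delta[n])$, one for each simplex of $B$. Hence a map $B\to K$ is a frame on $B$, and a map $B\to T$ is a map $B\to NW$ with a resolution. There are projections
\[ NW\xleftarrow{\ q\ }T\xrightarrow{\ p\ }K. \]
Composition with a left Quillen functor preserves frames and resolutions, so this diagram is strictly functorial in $\M$.

\begin{lemma}\label{resolve}
The map $q\colon T\to NW$ is an acyclic fibration.
\end{lemma}

\begin{proof}
Given $f\colon\Delta[n]\to NW$ and a resolution of its restriction to $\partial\Delta[n]$, we must extend the resolution to $\Delta[n]$. We apply (d) with $y=\ell\circ\simp(f)$. If $\sigma$ lies in $\partial\Delta[n]$, then so do all the simplices indexing $\Lat_\sigma$ and $\Mat_\sigma$, and we keep the given factorization \eqref{reedy}. Otherwise, we choose \eqref{reedy} to be a cofibration followed by an acyclic fibration. The resulting $\Phi$ is Reedy cofibrant.

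If $\sigma$ is not in $\partial\Delta[n]$, then neither is any $\tau$ receiving a map from $\sigma$. So $\Mat_\sigma\Phi\to\Mat_\sigma y$ is an acyclic fibration by (d). The map $\varepsilon_\sigma$ is an acyclic fibration followed by a pullback of this one. Thus $\varepsilon$ is a weak equivalence at every simplex, and $\Phi$ is a frame by the two-out-of-three property.
\end{proof}

\begin{lemma}\label{colim}
If $\Phi$ is a frame on a contractible simplicial set $B$, then the canonical map $\iota_\sigma\colon\Phi(\sigma)\to\Phi(B)$ is a weak equivalence for every simplex $\sigma$.
\end{lemma}

\begin{proof}
We first show, by induction on $n\geq 1$, that $\Phi$ takes each horn inclusion $\Lambda^k[n]\to\Delta[n]$ over $B$ to an acyclic cofibration. The horn is built from its vertex $k$ by filling horns of dimension less than $n$: attach the faces $S\cup\{k\}$, for the nonempty proper subsets $S$ of $[n]\setminus\{k\}$, in order of size. Hence the first map in
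\[ \Phi(\{k\})\longrightarrow\Phi(\Lambda^k[n])\longrightarrow\Phi(\Delta[n]) \]
is an acyclic cofibration. The composite is a weak equivalence since $\Phi$ is a frame, so the cofibration on the right is acyclic.

Since $\Phi$ preserves colimits, it follows that it takes all acyclic cofibrations of simplicial sets over $B$ to acyclic cofibrations. In particular, $\Phi(v)\to\Phi(B)$ is a weak equivalence for every vertex $v$. Taking $v$ to be a vertex of $\sigma$, we conclude by the two-out-of-three property.
\end{proof}

\begin{cor}\label{kan}
The simplicial set $K$ is a Kan complex.
\end{cor}

\begin{proof}
A map $\Lambda^k[n]\to K$ is a frame $\Phi$ on a horn. By Lemma \ref{colim}, the maps $\iota_\sigma$ make $\Phi$ a resolution of the constant map with value $\Phi(\Lambda^k[n])$. This constant map extends to $\Delta[n]$, so the resolution extends by Lemma \ref{resolve}.
\end{proof}

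\section{Comparison with homotopy limits of complete Segal spaces}\label{main}

We can now prove the theorem of \cite[5.1]{holim}.

\begin{theorem}\label{thm}
Let $\D$ be a small category and $X$ a $\D$-diagram of model categories and left Quillen functors. The comparison map
\[ L_C\Lim_\D X\longrightarrow\holim_\D L_C\M_\alpha \]
is a levelwise weak equivalence, and so a weak equivalence of complete Segal spaces.
\end{theorem}

From now on, $T$ and $K$ denote the diagrams $\alpha\mapsto T(\M_\alpha)$ and $\alpha\mapsto K(\M_\alpha)$. By Lemma \ref{resolve} and (a), the map $H(q)\colon H(T)\to H(NW)\cong N\Gamma$ is an acyclic fibration. It remains to understand $H(p)$. A simplex of $H(K)$ is a coherent gluing datum, and we make it strict by taking its colimit.

\begin{prop}\label{key}
The map $H(p)\colon H(T)\to H(K)$ is a weak equivalence.
\end{prop}

\begin{proof}
We construct a functor $c\colon\simp H(K)\to\Gamma$, show that it is a weak equivalence, and compare it with $H(q)$.

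An $n$-simplex $\Phi$ of $H(K)$ is a family of frames $\Phi_\alpha$ on $A_\alpha\times\Delta[n]$, with values in $\M_\alpha$, such that $F^\theta\Phi_\alpha=\Phi_\beta\theta_*$. Let
\[ c(\Phi)_\alpha=\Phi_\alpha(A_\alpha\times\Delta[n]). \]
This object is cofibrant. Since $\D/\alpha\times[n]$ has a terminal object, its nerve is contractible, and the maps $\iota_\sigma\colon\Phi_\alpha(\sigma)\to c(\Phi)_\alpha$ are weak equivalences by Lemma \ref{colim}. As $F^\theta$ preserves colimits, there is a unique map $u^\theta\colon F^\theta c(\Phi)_\alpha\to c(\Phi)_\beta$ with $u^\theta\circ F^\theta(\iota_\sigma)=\iota_{\theta_*\sigma}$ for all $\sigma$. These maps satisfy \eqref{cocycle} by uniqueness, and they are weak equivalences by the two-out-of-three property. In the same way, a map $a\colon[m]\to[n]$ induces a weak equivalence $c(a^*\Phi)\to c(\Phi)$. Thus $c$ is a functor to $\Gamma$.

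Now fix an object $x$ of $\Gamma$, with structure maps $u^\theta$. By the universal property of colimits, a morphism $c(\Phi)\to x$ in $\Gamma$ is the same as a family of cocones $e\colon\Phi_\alpha\to x_\alpha$, consisting of weak equivalences, such that
\begin{equation}\label{cocone}
e_{\theta_*\sigma}=u^\theta\circ F^\theta(e_\sigma).
\end{equation}
Let $K^x_\alpha$ be the fiber of $q\colon T_\alpha\to NW_\alpha$ over the vertex $x_\alpha$. Its simplices are the pairs $(\Psi,e)$, where $\Psi$ is a frame and $e\colon\Psi\to x_\alpha$ is a cocone of weak equivalences. By \eqref{cocycle}, the rule
\[ (\Psi,e)\mapsto(F^\theta\Psi,\ u^\theta\circ F^\theta e) \]
makes $K^x$ into a $\D$-diagram. Condition \eqref{cocone} says exactly that $(\Phi,e)$ is a simplex of $H(K^x)$, and so
\[ c/x\cong\simp H(K^x). \]
Each $K^x_\alpha\to\ast$ is an acyclic fibration by Lemma \ref{resolve}, so $H(K^x)$ is contractible by (a). By (b) and Theorem A, the functor $c$ is a weak equivalence.

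Finally, we claim that the square
\[ \xymatrix@C=4.5em{\simp H(T)\ar[r]^{\simp H(p)}\ar[d]_{\simp H(q)} & \simp H(K)\ar[d]^{c}\\
\simp N\Gamma\ar[r]^-{\ell} & \Gamma} \]
commutes up to a natural transformation. An $n$-simplex of $H(T)$ consists of a string $x^0\to\cdots\to x^n$ in $\Gamma$, an $n$-simplex $\Phi$ of $H(K)$, and resolution maps $\varepsilon$ with $\varepsilon_{\theta_*\sigma}=F^\theta(\varepsilon_\sigma)$. The two composites send it to $c(\Phi)$ and to $x^n$. For a simplex $\sigma$ of $A_\alpha\times\Delta[n]$ with last vertex $(\delta\colon\gamma\to\alpha,\ i)$, let $e_\sigma$ be the composite
\[ \Phi_\alpha(\sigma)\xrightarrow{\ \varepsilon_\sigma\ }F^\delta x^i_\gamma\xrightarrow{\ u^\delta\ }x^i_\alpha\longrightarrow x^n_\alpha. \]
The last two arrows compose to the image of the map from $(\delta,i)$ to the terminal object of $\D/\alpha\times[n]$, so the $e_\sigma$ form a cocone. They satisfy \eqref{cocone}, by \eqref{cocycle} and because $x^i\to x^n$ is a morphism of $\Gamma$. We thus get a morphism $c(\Phi)\to x^n$. It is natural: for $a\colon[m]\to[n]$, both $c(a^*\Phi)\to c(\Phi)\to x^n$ and $c(a^*\Phi)\to x^{a(m)}\to x^n$ are given by the restriction of $e$ along $a$.

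The functors $c$, $\ell$, and $\simp H(q)$ are weak equivalences. Hence so is $\simp H(p)$, and by (b) so is $H(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
When $\D$ is the terminal category, $H$ is the identity functor. So Proposition \ref{key}, applied to each $\M_\alpha$ separately, shows that $p\colon T\to K$ is an objectwise weak equivalence.

Let $j\colon NW\to Y$ be any objectwise weak equivalence to a diagram of Kan complexes. Write $R=\Ex^\infty$ for Kan's fibrant replacement functor, and consider the commutative diagram
\[ \xymatrix@C=3em{H(Y)\ar[d] & H(NW)\ar[l]_{H(j)}\ar[d] & H(T)\ar[l]_-{H(q)}\ar[r]^{H(p)}\ar[d] & H(K)\ar[d]\\
H(RY) & H(RNW)\ar[l] & H(RT)\ar[l]\ar[r] & H(RK).} \]
The bottom maps are weak equivalences by (a). So are the two outer vertical maps, since $Y$ and $K$ are diagrams of Kan complexes (Corollary \ref{kan}). We have shown that $H(p)$ and $H(q)$ are weak equivalences. Applying the two-out-of-three property from right to left, we find that $H(j)$ is a weak equivalence.

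Now apply this conclusion to the diagram $X^{[n]}$, with $Y_\alpha=(L_C\M_\alpha)_n$. It says that \eqref{level} is a weak equivalence for every $n$. The map $N\Gamma(X^{[n]})\to(L_C\Lim_\D X)_n$ is a weak equivalence by construction, so the comparison map is a levelwise weak equivalence. Its source is Reedy fibrant and its target is a complete Segal space, so its source is a complete Segal space as well.
\end{proof}

\section{An example with only finite colimits}\label{ex}

The axioms of Dwyer and Spalinski \cite[3.3]{ds}, which are the ones recalled in \cite{holim}, ask only for finite limits and colimits. We used infinite colimits to define the functor $c$. The following example shows that Theorem \ref{thm} is false without them, so that our convention is not a restriction coming from the method of proof.

\begin{example}
Let $\M$ be the category of bounded chain complexes of finite-dimensional $\mathbb F_2$-vector spaces. Take the quasi-isomorphisms, monomorphisms, and epimorphisms as the weak equivalences, cofibrations, and fibrations. This is a model category in the sense of \cite{ds}, with factorizations given by mapping cylinders and mapping path complexes. Let $\D$ be the group $G=\mathbb Q/\mathbb Z$, regarded as a category with one object, and let $X$ be constant with value $\M$.

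An object of $\Lim_\D X$ is a complex in $\M$ with an action of $G$. A divisible group has no nontrivial finite quotients, so every such action is trivial, and $\Gamma=W(\M)$. At level zero, the comparison map is therefore equivalent to the inclusion of the constant maps
\[ Y\longrightarrow\Map(BG,Y), \]
where $Y$ is a Kan replacement of $NW(\M)$.

By results of Dwyer and Kan \cite{dkfncxes}, \cite{dkclass}, the component of $Y$ containing a complex $x$ is the classifying space of its simplicial monoid $\Aut^h(x)$ of self-equivalences. Take $x=\mathbb F_2\oplus\mathbb F_2[1]$. Its only automorphism in the homotopy category is the identity. The group $\pi_i\Aut^h(x)=[x[i],x]$ is $\mathbb Z/2$ for $i=1$ and zero for $i\geq 2$. So this component is a $K(\mathbb Z/2,2)$. The nonsplit central extension
\[ 0\longrightarrow\mathbb Z/2\longrightarrow G\xrightarrow{\ 2\ }G\longrightarrow 0 \]
gives a map $BG\to K(\mathbb Z/2,2)$ which is not homotopic to a constant map. Hence the comparison map is not surjective on components at level zero.
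\end{example}

\begin{thebibliography}{99}

\bibitem{balzin}
E. Balzin, Reedy model structures in families, arXiv:1803.00681.

\bibitem{css}
J.E. Bergner, Complete Segal spaces arising from simplicial categories, \emph{Trans. Amer. Math. Soc.} 361 (2009), 525--546.

\bibitem{fiberprod}
J.E. Bergner, Homotopy fiber products of homotopy theories, arXiv:0811.3175.

\bibitem{holim}
J.E. Bergner, Homotopy limits of model categories and more general homotopy theories, \emph{Bull. Lond. Math. Soc.} 44 (2012), 311--322; arXiv:1010.0717.

\bibitem{revisited}
J.E. Bergner, Homotopy limits of model categories, revisited, arXiv:2411.18546.

\bibitem{bc}
M. Blomgren and W. Chach\'olski, On the classification of fibrations, arXiv:1206.4443.

\bibitem{bk}
A.K. Bousfield and D.M. Kan, \emph{Homotopy Limits, Completions and Localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{cs}
W. Chach\'olski and J. Scherer, Homotopy theory of diagrams, \emph{Mem. Amer. Math. Soc.} 155 (2002), no. 736.

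\bibitem{cisinski}
D.-C. Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.

\bibitem{dotto}
E. Dotto, Finite homotopy limits of nerves of categories, arXiv:1410.7649.

\bibitem{dugger}
D. Dugger, Classification spaces of maps in model categories, arXiv:math/0604537.

\bibitem{dkfncxes}
W.G. Dwyer and D.M. Kan, Function complexes in homotopical algebra, \emph{Topology} 19 (1980), 427--440.

\bibitem{dkclass}
W.G. Dwyer and D.M. Kan, A classification theorem for diagrams of simplicial sets, \emph{Topology} 23 (1984), 139--155.

\bibitem{ds}
W.G. Dwyer and J. Spalinski, Homotopy theories and model categories, in \emph{Handbook of Algebraic Topology}, North-Holland, 1995, 73--126.

\bibitem{harpaz}
Y. Harpaz, Lax limits of model categories, arXiv:1902.04867.

\bibitem{hirsch}
P.S. Hirschhorn, \emph{Model Categories and Their Localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

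\bibitem{hs}
A. Hirschowitz and C. Simpson, Descente pour les $n$-champs, arXiv:math/9807049.

\bibitem{hovey}
M. Hovey, \emph{Model Categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{ks}
K. Kapulkin and K. Szumi{\l}o, Quasicategories of frames of cofibration categories, arXiv:1506.08681.

\bibitem{quillenk}
D. Quillen, Higher algebraic $K$-theory I, in \emph{Algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{rezk}
C. Rezk, A model for the homotopy theory of homotopy theory, \emph{Trans. Amer. Math. Soc.} 353 (2001), 973--1007.

\bibitem{szumilo}
K. Szumi{\l}o, Two models for the homotopy theory of cocomplete homotopy theories, arXiv:1411.0303.

\bibitem{tv}
B. To\"en and G. Vezzosi, Homotopical algebraic geometry II: geometric stacks and applications, \emph{Mem. Amer. Math. Soc.} 193 (2008), no. 902.

\end{thebibliography}

\end{document}
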